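\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}

\title{An elementary proof of the generation theorem for hyperbolic systems on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacob, Morris and Zwart determined the boundary conditions under which a linear hyperbolic system on an interval generates a $C_0$-semigroup on $L^p$. We give a short, self-contained proof of their theorem. Both implications are read off from one difference equation, for all $1\le p<\infty$ at once. The proof needs no feedback theory, no resolvents, and neither the Hille--Yosida nor the Lumer--Phillips theorem. Two examples show how the construction works.
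\end{abstract}

\section{Introduction and main result}

We are concerned with the boundary value problem
\begin{align*}
\frac{\partial x}{\partial t}(\zeta,t)
 &=\Big(P_1\frac{\partial}{\partial\zeta}+P_0\Big)\big(\cH(\zeta)x(\zeta,t)\big),
 \qquad \zeta\in[0,1],\ t\ge0,\\
0&=W_1(\cH x)(1,t)+W_0(\cH x)(0,t).
\end{align*}
Here $P_0,P_1,W_0,W_1\in\C^{n\times n}$, and $P_1$ is Hermitian and invertible. The function $\cH$ has Hermitian positive definite values, and both $\cH$ and $\cH^{-1}$ belong to $L^\infty(0,1;\C^{n\times n})$. Such port-Hamiltonian systems model strings, beams and transmission lines, see \cite{JZ}. Fix $1\le p<\infty$. The problem corresponds to the following operator on $X_p:=L^p(0,1;\C^n)$:
\begin{align*}
A\cH x&:=P_1(\cH x)'+P_0\cH x,\\
D(A\cH)&:=\{x\in X_p\mid \cH x\in W^{1,p},\ W_1(\cH x)(1)+W_0(\cH x)(0)=0\}.
\end{align*}

The matrix $P_1\cH$ is similar to the Hermitian matrix $\cH^{1/2}P_1\cH^{1/2}$. It can therefore be written as
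\begin{equation}\label{eq:diag}
P_1\cH(\zeta)=S(\zeta)^{-1}\Delta(\zeta)S(\zeta),
\qquad \Delta=\operatorname{diag}(\delta_1,\dots,\delta_n),
\end{equation}
where the $\delta_j$ are real and bounded away from zero. As in \cite{JMZ}, we shall assume that $\Delta$ and $S\colon[0,1]\to GL_n(\C)$ are of class $C^1$. Then each $\delta_j$ has constant sign, and we identify $\cH$ with its $C^1$ representative. Let $Z^+(\zeta)$ and $Z^-(\zeta)$ be the sums of the eigenspaces of $P_1\cH(\zeta)$ for the positive and for the negative eigenvalues, respectively.

Our aim is a simple proof of the following result of Jacob, Morris and Zwart \cite[Theorem 1.5]{JMZ}.

\begin{theorem}\label{thm:main}
Let $S$ and $\Delta$ in \eqref{eq:diag} be of class $C^1$ on $[0,1]$, and let $1\le p<\infty$. Then the following are equivalent:
\begin{enumerate}
\item $A\cH$ generates a $C_0$-semigroup on $X_p$.
\item $W_1\cH(1)Z^+(1)\oplus W_0\cH(0)Z^-(0)=\C^n$.
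\end{enumerate}
\end{theorem}

In \cite{JMZ} the theorem is reduced to the diagonal case, which is quoted from \cite[Theorem 3.3 and Section 7]{ZGMV}. That case rests on the theory of well-posed linear systems and the feedback theorem of Weiss \cite{W}. It is proved for $p=2$ and then carried over to other $p$. Constant coefficients and $p=2$ were also treated by Engel \cite{E}. Engel and Kramar Fijav\v{z} \cite{EKF} handle all $p$ together. For sufficiency they verify the admissibility hypotheses of a boundary perturbation theorem, and for necessity they prove an abstract criterion on the asymptotics of Dirichlet operators. For sufficiency there are also arguments based on the classical generation theorems. Bastin and Coron \cite[Appendix A]{BC} use dissipativity in a weighted $L^2$-norm, while Banasiak and B{\l}och \cite{BB} estimate the resolvent in $L^1$ and then pass to $L^p$.

The proof in Section 2 uses none of these tools. A change of variables turns the boundary condition into a difference equation
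\[
Kh(t)+Q\big(h_j(t-r_j)\big)_{j=1}^n=0,
\]
and statement 2 says that the matrix $K$ is invertible. If it is, the equation determines $h$ from its past, and the semigroup is the shift of $h$. If it is not, any nonzero vector in $\ker K$ gives an explicit nonzero solution that starts from rest.

\begin{remark}
\begin{enumerate}
\item The ingredients are not new. Diagonalizing and discarding the bounded terms is the reduction of \cite{ZGMV,JMZ}. Travel-time coordinates, and travelling waves with zero initial state, appear in \cite{EKF}. The passage from hyperbolic systems to delay equations, solved by the method of steps, is classical; see \cite{CK} and, for networks, \cite{CMS,BFLP}. We identify the generator along the lines familiar for translation semigroups, cf.\ \cite[II.2.10]{EN}. The point of this note is that these elementary devices already give the whole equivalence.
\item The hypothesis $\operatorname{rank}\,[\,W_1\ \ W_0\,]=n$ of \cite{JMZ} is not used, so we have left it out.
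\item The heavier methods yield further results that we do not address: well-posedness with inputs and outputs in \cite{ZGMV}, and nonlocal boundary conditions, half-lines and rougher coefficients in \cite{EKF}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

The only theorem on semigroups that we quote is the bounded perturbation theorem \cite[Theorem III.1.3]{EN}: on a Banach space, the sum of a generator of a $C_0$-semigroup and a bounded operator is again a generator.

We also use the continuity of translation in $L^p$ and the usual description of $W^{1,p}$ by difference quotients. To state the latter, let $a<b<c$, $g\in L^p(a,c)$ and $D_tg:=(g(t+\cdot)-g)/t$. If $g\in W^{1,p}(a,c)$, then $D_tg=\int_0^1g'(\theta t+\cdot)\,d\theta$ tends to $g'$ in $L^p(a,b)$ as $t\downarrow0$. Conversely, if $D_tg$ converges in $L^p(a,b)$, then integration against test functions shows that $g\in W^{1,p}(a,b)$.

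We first treat the plain derivative. Given $r_1,\dots,r_n>0$, put
\[
Y:=\prod_{j=1}^nL^p(-r_j,0),\qquad
Y^1:=\prod_{j=1}^nW^{1,p}(-r_j,0),\qquad
\rho:=\min_jr_j.
\]
For a tuple of functions $h=(h_1,\dots,h_n)$, we write $h(t-r)$ for the vector $(h_j(t-r_j))_j\in\C^n$. We write $h(t+\cdot)$ for the element of $Y$ with components $s\mapsto h_j(t+s)$, $-r_j<s<0$.

\begin{proposition}\label{prop:shift}
Let $K,Q\in\C^{n\times n}$. The operator
\[
Bf:=f',\qquad D(B):=\{f\in Y^1\mid Kf(0)+Qf(-r)=0\},
\]
generates a $C_0$-semigroup on $Y$ if and only if $K$ is invertible.
\end{proposition}

\noindent{\bf Proof:}
\emph{Necessity.} Suppose that $B$ generates $(T(t))_{t\ge0}$ and that $Kv=0$. Put
\[
h(s):=(\max\{s,0\})^2\,v,\qquad u(t):=h(t+\cdot).
\]
For $0\le t\le\rho$ we have $Kh(t)=0$ and $h(t-r)=0$. As $h$ is of class $C^1$, this gives $u(t)\in D(B)$ and $\dot u(t)=Bu(t)$. Hence $t\mapsto T(\rho-t)u(t)$ has derivative zero, and $u(\rho)=T(\rho)u(0)=0$. But $u(\rho)$ is continuous with value $\rho^2v$ at $s=0$, so $v=0$.

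\smallskip
\emph{Sufficiency.} Let $K$ be invertible and $M:=-K^{-1}Q$. Given $f\in Y$, extend each $f_j$ to a function $h_j$ on $(-r_j,\infty)$ by requiring
\begin{equation}\label{eq:difference}
h(t)=Mh(t-r)\qquad\text{for a.e. }t>0.
\end{equation}
For $k\rho<t<(k+1)\rho$, the right-hand side involves each $h_j$ only on $(-r_j,k\rho)$. By induction on $k$, the extension exists and is unique, and on every bounded interval it depends linearly and $L^p$-boundedly on $f$. Thus
\[
T(t)f:=h(t+\cdot),\qquad t\ge0,
\]
defines bounded operators on $Y$. A left translate of $h$ again solves \eqref{eq:difference}, so uniqueness gives the semigroup law. Continuity of translation gives strong continuity.

Let $G$ be the generator of this semigroup. We show that $G=B$.

If $f\in D(B)$, then $h(t)=Mf(t-r)$ is of class $W^{1,p}$ on $(0,\rho)$, and $h(0+)=Mf(-r)=f(0)$. So $h_j$ has no jump at $0$ and belongs to $W^{1,p}(-r_j,\rho)$. Therefore $D_th_j\to f_j'$ in $L^p(-r_j,0)$, which means that $f\in D(G)$ and $Gf=Bf$.

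If $f\in D(G)$, then also $T(\rho)f\in D(G)$. So $D_th_j$ converges in $L^p(-r_j,0)$ and in $L^p(\rho-r_j,\rho)$. Since $\rho\le r_j$, it converges in $L^p(-r_j,\rho)$, and hence $h_j\in W^{1,p}(-r_j,\rho)$. In particular $f\in Y^1$, and $h_j$ is continuous on $[-r_j,\rho]$. Letting $t\downarrow0$ in \eqref{eq:difference} gives $f(0)=Mf(-r)$, that is, $f\in D(B)$.
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main}:}
Let $e_1(\zeta),\dots,e_n(\zeta)$ be the columns of $S(\zeta)^{-1}$, so that $P_1\cH e_j=\delta_je_j$. Let $a_j:=1$ if $\delta_j>0$ and $a_j:=0$ if $\delta_j<0$. This is the endpoint at which the $j$-th wave enters the interval. Define
\[
\tau_j(\zeta):=\int_{a_j}^\zeta\frac{d\eta}{\delta_j(\eta)},\qquad
r_j:=\int_0^1\frac{d\eta}{|\delta_j(\eta)|}.
\]
Then $\tau_j$ is a $C^1$-diffeomorphism of $[0,1]$ onto $[-r_j,0]$, with $\tau_j(a_j)=0$ and $\tau_j(1-a_j)=-r_j$. We obtain an isomorphism $J\colon Y\to X_p$ by setting
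\[
Jf:=\sum_{j=1}^n\frac{f_j\circ\tau_j}{\delta_j}\,e_j,
\qquad\text{so that}\qquad
\cH Jf=\sum_{j=1}^n(f_j\circ\tau_j)\,P_1^{-1}e_j.
\]
Since $S$ and $S^{-1}$ are of class $C^1$, we have $\cH Jf\in W^{1,p}$ if and only if $f\in Y^1$. For such $f$, the chain rule and $\tau_j'=1/\delta_j$ give
\begin{equation}\label{eq:interior}
P_1(\cH Jf)'+P_0\cH Jf=Jf'+Ef,
\end{equation}
where $Ef:=\sum_j(f_j\circ\tau_j)(e_j'+P_0P_1^{-1}e_j)$ defines a bounded operator from $Y$ to $X_p$. Evaluation at the endpoints gives
\begin{equation}\label{eq:boundary}
W_1(\cH Jf)(1)+W_0(\cH Jf)(0)=Kf(0)+Qf(-r),
\end{equation}
where $K$ and $Q$ are the matrices with $j$-th columns
\[
K_j:=W_{a_j}P_1^{-1}e_j(a_j),\qquad
Q_j:=W_{1-a_j}P_1^{-1}e_j(1-a_j).
\]
By \eqref{eq:interior} and \eqref{eq:boundary},
\[
J^{-1}(A\cH)J=B+J^{-1}E,
\]
with equality of domains. By the bounded perturbation theorem, applied with $\pm J^{-1}E$, and by Proposition \ref{prop:shift}, statement 1 holds if and only if $K$ is invertible.

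Finally, $K_j=W_{a_j}\cH(a_j)e_j(a_j)/\delta_j(a_j)$. So the columns with $\delta_j>0$ span $W_1\cH(1)Z^+(1)$, and those with $\delta_j<0$ span $W_0\cH(0)Z^-(0)$. These $n$ columns therefore form a basis of $\C^n$ if and only if statement 2 holds.
\hfill$\Box$

\section{Examples}

We carry out the construction for two systems from \cite[Section 3]{JMZ}. In the first it yields the semigroup in closed form, and in the second it shows how generation fails.

\begin{example}
For the transport equation, $n=1$, $P_1=1$, $P_0=0$, and $\cH\in C^1[0,1]$ is positive. Taking $S=1$, we find
\[
K=W_1,\quad Q=W_0,\quad E=0,\quad
\tau(\zeta)=-\int_\zeta^1\frac{d\eta}{\cH(\eta)},\quad r=-\tau(0).
\]
So $A\cH$ is a generator precisely when $W_1\ne0$. In that case the solution with initial state $x_0$ is $x(\zeta,t)=h(t+\tau(\zeta))/\cH(\zeta)$, where
\[
h(s+kr)=(-W_0/W_1)^k\,(\cH x_0)(\tau^{-1}(s)),
\qquad -r<s<0,\ k=0,1,2,\dots
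\]
\end{example}

\begin{example}
A string with positive mass density $m$ and stiffness $\kappa$, both in $C^1[0,1]$, corresponds to
\[
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad P_0=0,\qquad
\cH=\begin{bmatrix}1/m&0\\0&\kappa\end{bmatrix}.
\]
Let $z:=\sqrt{\kappa m}$ be the impedance. The eigenvalues of $P_1\cH$ are $\pm\sqrt{\kappa/m}$, with eigenvectors $(\pm z,1)^\top$. For $W_1=I$ and $W_0=\operatorname{diag}(-1,1)$ we get
\[
K=\begin{bmatrix}1&-1\\z(1)&-z(0)\end{bmatrix},\qquad \det K=z(1)-z(0).
\]
Hence $A\cH$ is a generator precisely when the impedances at the two ends differ.

For $m=\kappa=1$, the kernel of $K$ contains $v=(1,1)^\top$. With $\varphi(s):=(\max\{s,0\})^2$, the necessity part of Proposition \ref{prop:shift} produces
\[
x(\zeta,t)=\varphi(t+\zeta-1)\begin{bmatrix}1\\1\end{bmatrix}
+\varphi(t-\zeta)\begin{bmatrix}1\\-1\end{bmatrix},\qquad 0\le t\le1.
\]
This is a nonzero classical solution with $x(\cdot,0)=0$. One wave enters at each end, and their contributions to the boundary condition cancel.
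\end{example}

\end{document}
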